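# A short proof of the class number one theorem for function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that there are exactly eight function fields of positive genus and class number one over finite fields. In the hardest case, genus four, we encode the curve by a directed graph on five vertices and show that this graph is a 5-cycle. In genus three we encode the curve by a conjugacy class of $3\times3$ matrices. No class field theory and no computer are used.

## 1. Introduction

Let $K$ be a function field with full constant field $\mathbb F_q$, genus $g$ and divisor class number $h$. Let $X$ be its smooth projective curve. Write $\mathbb F_4=\{0,1,\omega,\omega^2\}$, and $\bar a=a^2$ for $a\in\mathbb F_4$.

**Theorem.** *Up to isomorphism, there are exactly eight function fields with $g>0$ and $h=1$. They are the fields $\mathbb F_q(x,y)$ below.*

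| | $q$ | $g$ | equation |
|---|---|---|---|
| (i) | 2 | 1 | $y^2+y=x^3+x+1$ |
| (ii) | 2 | 2 | $y^2+y=x^5+x^3+1$ |
| (iii) | 2 | 2 | $y^2+y=(x^3+x^2+1)/(x^3+x+1)$ |
| (iv) | 2 | 3 | $y^4+xy^3+(x^2+x)y^2+(x^3+1)y+x^4+x+1=0$ |
| (v) | 2 | 3 | $y^4+(x^3+x+1)y+x^4+x+1=0$ |
| (vi) | 3 | 1 | $y^2=x^3-x-1$ |
| (vii) | 4 | 1 | $y^2+y=x^3+\omega$ |
| (viii) | 2 | 4 | $y^5+y^3+(x^3+x^2+x)y^2+\frac{x^7+x^5+x^4+x^3+x}{x^4+x+1}\,y+\frac{x^{13}+x^{12}+x^8+x^6+x^2+x+1}{(x^4+x+1)^2}=0$ |

### Earlier proofs

MacRae [8] treated the quadratic fields with a rational place. Madan and Queen [9] found (i)–(vii) and showed that any further example has $q=2$ and $g=4$. Leitzel, Madan and Queen [7] mistakenly excluded that case, and Stirpe [15] found (viii).

Three proofs of uniqueness in genus four followed. Each relies on [9] for the rest of the theorem.

- Mercuri and Stirpe [10, §3] determine the ramification of a degree five map to $\mathbb P^1$, using auxiliary Kummer and Artin–Schreier covers. They then apply Abhyankar's lemma and class field theory.
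- Rzedowski-Calderón and Villa-Salvador [12] start from the same ramification result and continue with cyclotomic function fields.
- Mercuri and Stirpe [10, §4], and independently Shen and Shi [13], complete the enumeration of [7]. They test 64 and 24 quadric–cubic pairs respectively.

There is also a computer census of all genus four curves over $\mathbb F_2$, by Xarles [16].

### What is new

The theorem is known. Our contribution is a simpler proof of all of it, which uses no result of the papers above.

1. **Genus four (§3).** We evaluate the equation of the curve at the 25 points over $\mathbb F_4$ of its quadric. The values form a $5\times5$ Hermitian matrix with zero row sums. A parity count and one substitution then give uniqueness. This replaces the ramification analysis and class field theory, or the enumeration.
2. **Genus three (§4).** We parametrize the quartics without rational points by $3\times3$ matrices. The two curves correspond to two characteristic polynomials.

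The reduction to small $q$ and $g$ (§2) is read off from one inequality. That inequality is not new: see Lachaud and Martin-Deschamps [6], Niederreiter and Xing [11], and Ballet and Le Brigand [1, §3]. We include its short proof. The canonical model in genus four was already used in [7].

The appendix checks by hand that the known examples (iv), (v) and (viii) have the stated genus and class number. A reader who accepts these examples from [9, 15] can skip it.

### Textbook facts used

From [14] we use the Riemann–Roch theorem, the Riemann hypothesis for curves, and the basic theory of Weierstrass, Artin–Schreier and Kummer equations. We also use F. K. Schmidt's theorem that there are divisors of every degree. It implies that there are $h$ divisor classes in each degree, and that a curve of genus zero is $\mathbb P^1$.

For $g\ge2$, the canonical map is defined over $\mathbb F_q$ and is either a double cover of $\mathbb P^1$ or an embedding. A canonically embedded curve of genus three is a plane quartic. One of genus four is the complete intersection of a geometrically irreducible quadric and a cubic in $\mathbb P^3$ [5, IV.5].

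## 2. One inequality

Let $A_n$ be the number of effective divisors of degree $n$, so that $A_0=1$ and $A_n=0$ for $n<0$. A divisor class of dimension $\ell$ contains $(q^\ell-1)/(q-1)$ effective divisors. Applying Riemann–Roch to the $h$ classes of degree $n$ gives

$$A_n=q^{n+1-g}A_{2g-2-n}+h\,\frac{q^{n+1-g}-1}{q-1}.$$

The case $n=g$ is

$$h=A_g-qA_{g-2}.\tag{1}$$

Using the formula for all $n\ge g$, we write the zeta function as

$$Z(t)=\sum_{n=0}^{g-1}A_nt^n+\sum_{n=0}^{g-2}A_nq^{g-1-n}t^{2g-2-n}+\frac{h\,t^g}{(1-t)(1-qt)}.$$

The polynomial $(1-t)(1-qt)Z(t)$ equals $1$ at $t=0$. By the Riemann hypothesis it has no zero in $[0,q^{-1/2})$, so it is nonnegative at $q^{-1/2}$. Hence $Z(q^{-1/2})\le0$, which says

$$A_{g-1}+2\sum_{n=0}^{g-2}q^{(g-1-n)/2}A_n\le\frac h{(\sqrt q-1)^2}.\tag{2}$$

**Proposition 1.** *If $h=1$ and $g>0$, then one of the following holds:*

- *$g=1$ and $q\le4$;*
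- *$g=2$ and $q=2$;*
- *$g=3$, $q=2$, $A_1=0$, $A_2\le1$ and $A_3=1$;*
- *$g=4$, $q=2$ and $A_1=A_2=A_3=0$.*

*Proof.* If $g=1$, the left side of (2) is $1$, so $q\le4$.

If $g\ge2$, the left side is at least $2q^{(g-1)/2}$. The right side is less than $2$ for $q\ge3$, and equals $3+2\sqrt2<6$ for $q=2$. So $q=2$ and $g\le4$. For $g=3$ and $g=4$ we get, respectively,

$$4+2\sqrt2A_1+A_2<6,\qquad 4\sqrt2+4A_1+2\sqrt2A_2+A_3<6.$$

These give the stated bounds. Finally, (1) gives $A_3=1$ when $g=3$. ∎

A double cover of $\mathbb P^1$ over $\mathbb F_2$ has $A_2\ge3$. So in the last two cases the canonical map is an embedding.

## 3. Genus four

**Proposition 2.** *Up to isomorphism, there is at most one curve $X$ of genus four over $\mathbb F_2$ with $A_1=A_2=A_3=0$.*

*Proof.* The hypothesis means that $X(\mathbb F_4)$ and $X(\mathbb F_8)$ are empty.

**Step 1: the quadric.** By the classification of quadratic forms over $\mathbb F_2$, the quadric $S$ containing $X$ can be written as one of

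$$w_0w_1=w_2^2,\qquad w_0w_1=w_2w_3,\qquad w_0w_1=w_2^2+w_2w_3+w_3^2$$

(compare [4, Lemma 5.1]). The first two contain the line $w_0=w_2=0$, on which the cubic would cut an effective divisor of $X$ of degree $3$. So $S$ is the third.

Over $\mathbb F_4$, identify $S$ with $\mathbb P^1\times\mathbb P^1$ by

$$(w_0:w_1:w_2+\omega w_3:w_2+\omega^2w_3)=(1:xy:x:y).$$

The Frobenius map of $S$ over $\mathbb F_2$ becomes $\varphi(x,y)=(y^2,x^2)$. The cubic has coefficients in $\mathbb F_2$, so the equation of $X$ becomes

$$F(x,y)=\sum_{0\le i,j\le3}c_{ij}x^iy^j=0,\qquad c_{ji}=\overline{c_{ij}}\in\mathbb F_4.$$

We regard $F$ as a form of bidegree $(3,3)$.

**Step 2: the graph.** Let $V=\mathbb P^1(\mathbb F_4)$, a set of five points. Since $\lambda^3=1$ for $\lambda\in\mathbb F_4^\times$, a binary cubic form over $\mathbb F_4$ has a well-defined value at each point of $V$. In affine notation, its value at $\infty$ is the coefficient of $y^3$. The five values determine the form. They also sum to zero, as one checks on $1,y,y^2,y^3$.

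Define a $5\times5$ matrix by

$$M(a,b)=F(a,\bar b)\qquad(a,b\in V).$$

Then $M$ determines $F$, each row of $M$ sums to zero, and $M(b,a)=\overline{M(a,b)}$. No entry is zero, because $X(\mathbb F_4)$ is empty. In particular, the diagonal entries equal $1$.

Draw an arrow $a\to b$ when $M(a,b)=\omega$, or equivalently when $M(b,a)=\omega^2$. The resulting directed graph on $V$ has no loops and no 2-cycles. It determines $M$, and hence $X$.

Five nonzero elements of $\mathbb F_4$ sum to zero only if $1,\omega,\omega^2$ occur with multiplicities of the same parity. These multiplicities total five, so they are odd. Therefore

> *every vertex has odd outdegree and odd indegree.*

The maps $(x,y)\mapsto(\gamma x,\bar\gamma y)$, for $\gamma\in\mathrm{PGL}_2(\mathbb F_4)$, commute with $\varphi$. So they are automorphisms of $S$ over $\mathbb F_2$. They replace $M(a,b)$ by $M(\gamma a,\gamma b)$. The group $\mathrm{PGL}_2(\mathbb F_4)$ has order $60$, so it is the alternating group of $V$. Thus we may relabel the vertices by any even permutation. In particular, we may choose the labels of any three vertices.

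**Step 3: the graph is a 5-cycle.** Each vertex has (outdegree, indegree) equal to $(1,1)$, $(3,1)$ or $(1,3)$. The outdegrees and the indegrees have the same sum, so the last two types are equally frequent. As there are five vertices, some vertex has type $(1,1)$.

Suppose the last two types occur. A vertex of either type is adjacent to all the others, while a vertex of type $(1,1)$ has only two neighbours. So there is exactly one vertex of each of the two types. Label them $0$ and $\infty$, with $\infty\to0$.

Each of the other three vertices $c$ lies on a path $0\to c\to\infty$ or $\infty\to c\to0$, and there are no further arrows. Since $\infty$ has odd outdegree, the second alternative holds for zero or two vertices. If it holds for two, label them $\omega$ and $\omega^2$.

These two graphs belong to the forms

$$F=(1+\omega x^3)(1+\omega^2y^3)+\varepsilon\,\bigl[(x+x^2)(1+y^3)+(1+x^3)(y+y^2)\bigr],\qquad\varepsilon=0,1.$$

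To see this, note that $\rho=1+\omega x^3$ takes the values $1,\omega^2,\omega$ at $0,c,\infty$, for every $c\in\mathbb F_4^\times$. The first product has matrix $\rho(a)/\rho(b)$, which gives the arrows $\infty\to0$ and $0\to c\to\infty$. On $V$, the forms $x+x^2$ and $1+x^3$ are the indicator functions of $\{\omega,\omega^2\}$ and $\{0,\infty\}$. Adding the bracket therefore reverses exactly the arrows between these two sets.

Now choose $\zeta$ with $\zeta^3=\omega^2$, and let $P=(\zeta,\zeta^{-1})$. The first product vanishes at $P$, and the bracket vanishes identically on $xy=1$. So $P$ lies on $X$. Since $\zeta^9=1$,

$$\varphi^3(P)=(\zeta^{-8},\zeta^8)=P.$$

Thus $P\in X(\mathbb F_8)$, a contradiction.

So every vertex has type $(1,1)$. The graph is then a disjoint union of directed cycles of length at least three, hence a directed 5-cycle.

**Step 4: all 5-cycles give the same curve.** Any two directed 5-cycles differ by a permutation of $V$, and even permutations are available by Step 2.

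The swap $(x,y)\mapsto(y,x)$ also commutes with $\varphi$. It replaces $M(a,b)$ by $M(\bar b,\bar a)$. So it applies the transposition $(\omega\ \omega^2)$ and reverses all arrows. On a 5-cycle, the reversal is undone by a reflection of the pentagon, which is an even permutation. Hence odd permutations are available too. ∎

## 4. Genus three

**Proposition 3.** *A curve $X$ of genus three over $\mathbb F_2$ with $A_1=0$, $A_2\le1$ and $A_3=1$ is isomorphic to (iv) or (v).*

*Proof.* The curve is a plane quartic $F=0$, where $F$ equals $1$ at all seven points of $\mathbb P^2(\mathbb F_2)$. It has exactly three points over $\mathbb F_8$.

Consider Dickson's quartic [2, 3]

$$D=x^4+y^4+z^4+x^2y^2+y^2z^2+z^2x^2+xyz(x+y+z).$$

It is symmetric and is unchanged by $x\mapsto x+y$, so it is invariant under $\mathrm{GL}_3(\mathbb F_2)$. On the line $z=0$ it equals $(x^2+xy+y^2)^2$. Every point of $\mathbb P^2(\mathbb F_4)$ lies on an $\mathbb F_2$-line. Hence $D$ equals $1$ on $\mathbb P^2(\mathbb F_2)$ and vanishes at all other points of $\mathbb P^2(\mathbb F_4)$.

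Write $v=(x,y,z)$ and $v^{(2)}=(x^2,y^2,z^2)$. For a $3\times3$ matrix $T$ over $\mathbb F_2$, put

$$G_T(v)=\det\bigl(v,\ v^{(2)},\ Tv\bigr).$$

This quartic form vanishes on $\mathbb P^2(\mathbb F_2)$. For $\gamma\in\mathrm{GL}_3(\mathbb F_2)$ we have $G_T(\gamma v)=G_{\gamma^{-1}T\gamma}(v)$.

A conjugate pair $v,v^{(2)}$ of nonrational points of $\mathbb P^2(\mathbb F_4)$ spans $W\otimes\mathbb F_4$ for a plane $W\subset\mathbb F_2^3$. Each plane arises from exactly one pair, and

$$G_T(v)=0\iff Tv\in W\otimes\mathbb F_4\iff TW\subset W.\tag{3}$$

So $G_T=0$ only if $T$ preserves every plane, that is, only if $T$ is scalar. The forms $G_T$ therefore make up a space of dimension $8$. The quartics vanishing on $\mathbb P^2(\mathbb F_2)$ also form a space of dimension $15-7=8$, since $x^4,y^4,z^4,x^3y,y^3z,z^3x,x^2yz$ give independent functions on the seven points. Hence

$$F=D+G_T$$

for some $T$. We may add $I$ to $T$, and we may replace $T$ by a conjugate.

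By (3), $A_2$ is the number of $T$-stable planes. This is the number of eigenlines over $\mathbb F_2$ of the transpose of $T$. As $A_2\le1$, the characteristic polynomial of $T$ has at most one distinct root in $\mathbb F_2$. After adding $I$ if necessary, it is

$$t^3,\qquad t^3+t^2+1,\qquad\text{or}\qquad t^3+t^2+t.$$

In the first case $\ker T$ is a line, again because $A_2\le1$. The matrix $I+T$ has order $4$ and commutes with $T$, so it acts on $X$. Its only fixed point in $\mathbb P^2(\mathbb F_8)$ is the rational point $\ker T$, which is not on $X$. So $\#X(\mathbb F_8)$ is even, a contradiction.

The other two polynomials are squarefree, so each determines $T$ up to conjugacy. We may take, respectively,

$$Tv=(z,\ y+z,\ x+y)\qquad\text{or}\qquad Tv=(z,\ z,\ x+z).$$

Expanding $D+G_T$ and setting $z=1$ gives exactly (iv) and (v). ∎

By (3), these two curves have $A_2=0$ and $A_2=1$ respectively.

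## 5. Genus one and two

**Proposition 4.** *The fields with $h=1$ and $g\in\{1,2\}$ are exactly (i), (ii), (iii), (vi) and (vii).*

*Proof for $g=1$.* Here $q\le4$, and $h=A_1$ by (1). So we seek the Weierstrass equations with no affine solution over $\mathbb F_q$.

For $q=3$, write $y^2=f(x)$ with $f$ a monic cubic. There is no solution exactly when $f=-1$ on $\mathbb F_3$, that is, when $f=x^3-x-1$. This is (vi).

For even $q$, write $y^2+(a_1x+a_3)y=f(x)$. A zero of $a_1x+a_3$ would give a solution, so $a_1=0$ and $a_3\ne0$. After scaling $y$ and adding a multiple of $x$ to it, the equation becomes

$$y^2+y=ax^3+bx+c,\qquad a\ne0.$$

There is no solution exactly when the right side has absolute trace $1$ for every $x\in\mathbb F_q$.

- For $q=2$ this means $a=b=c=1$, which is (i).
- For $q=4$ it means that $c\notin\mathbb F_2$ and that $a+bx\in\mathbb F_2$ for all three $x\ne0$. So $b=0$ and $a=1$. The substitution $y\mapsto y+\omega$ exchanges the two values of $c$, and we get (vii).

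*Proof for $g=2$.* Here $q=2$, and $X$ is a double cover of the $x$-line. By (1), $h=1$ exactly when the three fibres over $\mathbb P^1(\mathbb F_2)$ are the only effective divisors of degree two. Distinct rational points are never linearly equivalent in positive genus. It follows that $h=1$ exactly when

$$X\text{ has at most one }\mathbb F_2\text{-point, and no }\mathbb F_4\text{-point over }x=\omega.\tag{4}$$

Write $X$ in Artin–Schreier form $y^2+y=f(x)$, where each pole $P$ of $f$ has odd order $m_P$. The poles are the ramified places, and $\sum(m_P+1)\deg P=6$.

By (4), there is at most one rational pole and no pole of degree two. So $f$ has a single pole, which is either rational of order five or simple of degree three. Condition (4) now says that $f=1$ at every point of $\mathbb P^1(\mathbb F_2)$ other than the pole, and that $f(\omega)\notin\mathbb F_2$.

- In the first case, move the pole to $\infty$ and reduce $f$ to $x^5+ax^3+bx+c$. The conditions are $c=1$, $a+b=1$ and $b=0$. This is (ii).
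- In the second case, after $x\mapsto x+1$ if necessary, $f=r/(x^3+x+1)$. The conditions on $\mathbb P^1(\mathbb F_2)$ say that $r$ is a cubic with no root in $\mathbb F_2$. As $f\ne1$, we get $r=x^3+x^2+1$, and then $f(\omega)=\omega\notin\mathbb F_2$. This is (iii). ∎

## 6. Proof of the theorem

By Propositions 1–4, a field with $g>0$ and $h=1$ is one of (i)–(vii) or has genus four, and there is at most one of genus four. Stirpe's field (viii) has genus four and class number one (Appendix B), so it is that field.

The other seven fields have class number one by Proposition 4 and Appendix A. The invariants $(q,g,A_1,A_2)$ distinguish all eight. ∎

## Appendix: checking the known examples

### A. The quartics (iv) and (v)

Each quartic meets $z=0$ in four distinct points, conjugate over $\mathbb F_2$. So it is reduced, and smooth along that line.

For (v), the equations $F_y=F_z=0$ with $z=1$ give $x^3+x+1=0$ and $y=x$. Then $F=x+1\ne0$.

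For (iv), they give $xs^2=1$ and $xy^2=s$, where $s=x+y$. Hence $s^7+s^6+1=0$. This polynomial is irreducible, so a singular point would have at least seven conjugates. But a reduced quartic has at most six singular points.

So both curves are smooth of genus three. Let $\theta^3=\theta+1$. Substituting $x=0,1,\theta,\theta+1$ shows that the only $\mathbb F_8$-points of either curve are $(\theta,\theta^5)$ and its two conjugates. Thus $A_1=0$ and $A_3=1$, and $h=1$ by (1).

### B. The field (viii)

**Construction.** Let $m=x^4+x+1$, let $\beta\in\mathbb F_{16}$ be a root of $m$, and put $\ell_j=x+\beta^{2^j}$ for $0\le j\le3$. Let $\sigma$ be the automorphism of $\mathbb F_{16}(x)$ that fixes $x$ and squares constants. Put

$$r=\beta^{12}\,\frac{\ell_1}{\ell_3},\qquad f=r^2\sigma(r)=\beta^3\,\frac{\ell_1^2\ell_2}{\ell_0\ell_3^2}.$$

The Kummer extension $E=\mathbb F_{16}(x,z)$, with $z^5=f$, is totally ramified at the four roots of $m$ and unramified elsewhere. So it has genus four.

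Since $\sigma^2(r)=1/r$, we can extend $\sigma$ to $E$ by $\sigma(z)=z^2/r$. Then $\sigma^2(z)=1/z$, so $\sigma$ still has order four. Its fixed field $K$ satisfies $K\mathbb F_{16}=E$. Hence $K$ has constant field $\mathbb F_2$, genus four, and degree five over $\mathbb F_2(x)$.

**Class number.** There is one place of $K$ over $m$, and it has degree four. Suppose another place of degree at most four lies over a place $\pi$ of $\mathbb F_2(x)$, of degree $d$. Then the curve has an $\mathbb F_{2^{12}}$-point over each root $\xi$ of $\pi$, so each $f(\xi)$ is a fifth power in $\mathbb F_{2^{12}}$.

Write $\pi(\beta)=\beta^k$. For the infinite place, take $\xi=\infty$ and $k=0$. Then

$$\prod_\xi f(\xi)=\beta^{3d}\,\beta^{k(4+4-1-16)}=\beta^{3d-9k}.$$

As $25\nmid2^{12}-1$, this is a fifth power only if $5\mid3d+k$. That never happens:

| $\pi$ | $\infty$ | $x$ | $x+1$ | $x^2+x+1$ | $x^3+x+1$ | $x^3+x^2+1$ | $x^4+x^3+1$ | $x^4+x^3+x^2+x+1$ |
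|---|---|---|---|---|---|---|---|---|
| $k$ | 0 | 1 | 4 | 10 | 7 | 13 | 9 | 6 |
| $3d+k$ | 3 | 4 | 7 | 16 | 16 | 22 | 21 | 18 |

(The same residues are used in [12] to compute Frobenius symbols.) So $A_2=0$ and $A_4=1$, and $h=1$ by (1).

**Equation.** Put $y_j=\sigma^j(\ell_0z)$ and $\operatorname{Tr}=1+\sigma+\sigma^2+\sigma^3$. The element $y=y_0+y_1+y_2+y_3$ lies in $K$ but not in $\mathbb F_2(x)$, so $K=\mathbb F_2(x,y)$.

The conjugates of $y$ are $\sum_j\eta^{2^j}y_j$, where $\eta^5=1$. Its minimal polynomial is therefore a $5\times5$ circulant determinant. In characteristic two this expands to

$$Y^5+eY^3+pY^2+\bigl(\operatorname{Tr}(y_0^3y_1)+e^2+y_0y_1y_2y_3\bigr)Y+\operatorname{Tr}(y_0^5)+ep,\tag{5}$$

where $e=y_0y_2+y_1y_3$ and $p=\operatorname{Tr}(y_0^2y_3)$. Here $e=\ell_0\ell_2+\ell_1\ell_3=1$ and $y_0y_1y_2y_3=m$.

Write $[k_n,\dots,k_0]$ for $\sum\beta^{k_i}x^i$. Then

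$$\begin{aligned}
y_0^2y_3&=\beta^{12}\ell_0^2\ell_1=[12,14,14,1],\\
m\,y_0^3y_1&=\beta^6\ell_0^3\ell_1^3\ell_2^2=[6,11,0,12,1,13,3,10,8],\\
m^2y_0^5&=\beta^3\ell_0^6\ell_1^4\ell_2^3=[3,7,3,7,3,7,8,12,14,3,0,4,10,14].
\end{aligned}$$

For $0\le k\le14$, we have $\operatorname{Tr}\beta^k=1$ exactly when $k\in\{3,6,7,9,11,12,13,14\}$. So the three traces are

$$\begin{gathered}
x^3+x^2+x,\qquad x^8+x^7+x^5+x^3+x^2,\\
x^{13}+x^{12}+x^{11}+x^{10}+x^9+x^8+x^6+x^5+x^4+1.
\end{gathered}$$

Substituting these into (5) gives exactly equation (viii).
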